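\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thms}{Theorems}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Def}{Definition}

\def\cpo{\mathbb{CP}^1}
\def\cpb{\overline{\mathbb{CP}^2}}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\def\bg{\bar\gamma}
\def\Gr{\mathrm{Gr}}

\title[Holomorphic unchaining and pencils on elliptic surfaces]{Holomorphic Unchaining and the Geography of Pencils on Elliptic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baykur, Hayano, and Monden used unchaining to construct genus $g$ Lefschetz pencils on symplectic 4-manifolds $X'_g(i)$. Fuller showed that $X'_g(i)$ is diffeomorphic to the elliptic surface $E(g-i)$, and later extended the construction to a larger family. We prove that all of these pencils are holomorphic. We also show that, apart from genus one fibrations, $E(n)$ with $n\ge2$ admits a genus $g$ pencil with $b$ base points if and only if $2g-2=b+(n-2)d$ for an integer $d\ge2$. Among the consequences: (1) the symplectic Calabi-Yau manifolds $X'_g(g-2)$ are symplectomorphic to polarized K3 surfaces; (2) the least genus of a pencil with base points on $E(n)$ is $n$; and (3) $E(3)$ admits a Lefschetz fibration of every positive genus.
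\end{abstract}
\maketitle

\section{Introduction}

By theorems of Donaldson \cite{Don} and Gompf \cite{GS}, symplectic 4-manifolds can be described by positive factorizations in mapping class groups. It is seldom easy to recognize a manifold from its factorization, and harder still to recognize the pencil. In \cite{BHM}, Baykur, Hayano, and Monden use a substitution called \emph{unchaining} to construct a genus $g$ pencil with $2(i+1)$ base points on a manifold $X'_g(i)$, for $g\ge3$ and $0\le i\le g-1$. The following results are due to Fuller.

\begin{Thms}[\cite{F1,F2}] \
\begin{itemize}
\item[(a)] $X'_g(i)$ is diffeomorphic to $E(g-i)$. Hence for $g\ge n\ge3$, $E(n)$ admits a genus $g$ pencil with $2(g-n+1)$ base points.
\item[(b)] The construction extends to genus $g$ pencils on manifolds $X'_{g,h}[i]$, for $1\le h<g$ and $0\le i<2\lfloor\frac{g+1}{h+1}\rfloor$, with $X'_{g,1}[i]=X'_g(i)$. Each is diffeomorphic to $\Sigma_h\times S^2$ or to a fiber sum of standard hyperelliptic fibrations of genus $h$.
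\end{itemize}
\end{Thms}

These diffeomorphisms come from Kirby calculus, and they do not identify the pencil or the symplectic form. Our first theorem identifies the pencils.

\begin{Thm}\label{holo}
The Lefschetz pencil on every $X'_{g,h}[i]$ is holomorphic. If $n=g-i\ge2$, the pencil on $X'_g(i)$ is a pencil of bisections on a minimal projective elliptic surface over $\cpo$ with $\chi(\cO)=n$ and no multiple fibers.
\end{Thm}

Here \emph{holomorphic} means that the monodromy factorization is Hurwitz equivalent to that of a Lefschetz pencil of algebraic curves on a smooth projective surface. As in \cite{F1}, a fiber may have more than one node. In our models, the two twists introduced by an unchaining come from a fiber with two nodes.

The pencil on $X'_g(i)$ determines a symplectic form $\omega$, dual to the fiber class, up to isotopy \cite{Gompf}. We can say exactly when it is K\"ahler.

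\begin{Cor}\label{kahler}
Let $g-i\ge2$. If $i\ge1$, then $(X'_g(i),\omega)$ is symplectomorphic to a projective elliptic surface with a K\"ahler form. In particular, $X'_g(g-2)$ is symplectomorphic to a polarized K3 surface of degree $2g-2$. If $i=0$, then $\omega$ is deformation equivalent to a K\"ahler form but is not itself K\"ahler.
\end{Cor}

Statement (a) above also raises the question of which other pencils $E(n)$ carries. Our second theorem gives the full list of genera and numbers of base points. We allow the base locus to be empty, and we make no assumption on the singular fibers.

\begin{Thm}\label{geo}
Let $n\ge2$ and $g,b\ge0$. Then $E(n)$ admits a genus $g$ Lefschetz pencil with $b$ base points if and only if $(g,b)=(1,0)$ or
\[2g-2=b+(n-2)d\qquad\text{for some integer } d\ge2.\]
\end{Thm}

For $n=2$ this is well known (see \cite{Smith}). For $n\ge3$, the pencils of \cite{BHM} account for $d=2$ and $b>0$, so they lie on the boundary of the range.

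\begin{Cor}
For $n\ge2$, $E(n)$ admits a genus $g$ pencil with nonempty base locus if and only if $g\ge n$. The largest possible number of base points is then $2(g-n+1)$.
\end{Cor}

At the other extreme are pencils with few base points or none.

\begin{Cor}
For $n\ge3$ and $g\ge2$, $E(n)$ admits a genus $g$ Lefschetz fibration over $S^2$ if and only if $g\ge n-1$ and $n-2$ divides $2g-2$. In particular, $E(3)$ admits a Lefschetz fibration of every genus $g\ge1$. It also admits a pencil with a single base point in every genus $g\ge3$.
\end{Cor}

Theorem~\ref{geo} does not treat the rational surface $E(1)$. It does not classify the pencils up to isomorphism, and we do not claim that the pencils built in its proof are holomorphic.

The suggestion that unchaining can sometimes be performed as a complex operation appears in \cite{BHM}, and the use of 2-fold branched covers to study it is Fuller's. Holomorphicity was proved for certain pencils on $T^4$ by Hamada and Hayano \cite{HH}, and for a large class of genus two fibrations by Siebert and Tian \cite{ST}. The symplectic isotopy problem has recently been solved for smooth and nodal plane curves; see \cite{LLS} and the references there. Our branch curves have points of higher multiplicity, and we use no isotopy theorem. We prove Theorem~\ref{holo} by writing down a real branch curve and computing its braid monodromy.

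The equation in Theorem~\ref{geo}, with $d\ge0$, follows from Taubes' theorems in a familiar way (compare \cite{Smith,Sato,BH}). The work lies in excluding $d=1$, which we do using the sign of a Gromov invariant, and in realizing every $d\ge2$, which we do by two operations along multisections.

Section~\ref{sec:braid} recalls braid monodromy, and Section~\ref{sec:pencils} contains the lemmas we need on sections and multisections. Theorems~\ref{holo} and~\ref{geo} are proved in Sections~\ref{sec:holo} and~\ref{sec:geo}.

\section{Braid Monodromy}\label{sec:braid}

Let $B\subset\cpo\times\cpo$ be a reduced curve, with coordinates $(t,y)$. Suppose that $B$ contains no fiber of $t$ and meets a general fiber in $N$ points. Choose arcs from a regular value $t_0$ to the critical values of $t|_B$, and list the local monodromies in clockwise order. This gives a word whose product, composed from right to left, is trivial in the mapping class group of the sphere with $N$ marked points. When the marked points are real, $\sigma_j$ denotes the counterclockwise half twist exchanging the $j$th and $(j+1)$st.

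Changing the arcs changes the word by Hurwitz moves, and we write $\sim$ for the resulting equivalence. If $\tau$ is a letter and $U$ is a word with product $u$, then
\begin{equation}\label{moves}
\tau\, U\sim U\,(u^{-1}\tau u),\qquad U\,\tau\sim(u\tau u^{-1})\,U,\qquad \tau\,U\sim(\tau U\tau^{-1})\,\tau,
\end{equation}
where $\tau U\tau^{-1}$ is conjugated letter by letter. A word with trivial product may be permuted cyclically.

We use three standard local computations \cite{MT}.
\begin{itemize}
\item[(i)] A simple tangency with a fiber contributes the half twist about its vanishing arc.
\item[(ii)] Suppose $m$ smooth branches, transverse to the fiber, meet at a point with pairwise intersection multiplicity $k$. This contributes $T^k$, where $T$ is the full twist in a disk containing the $m$ nearby marked points.
\item[(iii)] When $k=1$, a generic smoothing replaces $T$ by a word equivalent to $(\sigma_1\cdots\sigma_{m-1})^m$ in the braid group of that disk.
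\end{itemize}
The Hurwitz class in (iii) is unchanged by conjugation in that braid group, since the product is central and the letters generate \cite{Auroux}.

\section{Lefschetz Pencils and Multisections}\label{sec:pencils}

We follow \cite{GS,F1} for the definitions. A pencil on $X$ with $b$ base points amounts to a Lefschetz fibration on $Y=X\#b\,\cpb$ together with $b$ disjoint sections of square $-1$ whose blow-down is $X$. Critical values can be separated by a small perturbation. Once they are, a fibration of genus at least two is determined by its monodromy factorization.

The first lemma lets us ignore the base points when proving that a pencil is holomorphic.

\begin{Lem}\label{sections}
Let $f:Y\to\cpo$ be a holomorphic Lefschetz fibration of genus at least two on a projective surface, with no rational curve in any fiber. Suppose that the blow-up of a Lefschetz pencil has the same monodromy factorization as $f$. Then the pencil has the same factorization as one obtained from $f$ by contracting disjoint holomorphic sections of square $-1$.
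\end{Lem}

\begin{proof}
Let $J_0$ be the complex structure. Adding small constants near the critical points gives fibrations $f_s$, $0\le s\le1$, with $f_0=f$ and with distinct critical values for $s>0$. Choose a path $J_s$ close to $J_0$, and equal to it near the critical points, so that $f_s$ is $J_s$-holomorphic.

The given pencil supplies disjoint sections $S_j$ of $f_1$ of square $-1$. They become holomorphic for $J_1+\nu$, for a suitable antilinear map $\nu:f_1^*T\cpo\to\ker df_1$ supported near them. For $1\le s\le2$ put $f_s=f_1$ and $J_s=J_1+(s-1)\nu$. If $\omega_0$ is a K\"ahler form on $Y$ and $c$ is large, then $\omega_0+c f_s^*\omega_{FS}$ tames $J_s$ for all $s$.

Consider the set of $s$ for which $[S_j]$ is represented by a $J_s$-holomorphic section. It contains $2$. It is open, because embedded spheres of square $-1$ are automatically regular \cite{HLS}. It is closed by Gromov compactness, because a bubble would be a rational curve in a fiber. By positivity of intersections these sections are unique and pairwise disjoint. We obtain a deformation from $(f_1,S_j)$ to $f$ with holomorphic sections, and the factorization is constant along it.
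\end{proof}

The remaining lemmas concern the standard surfaces of Donaldson and Smith \cite{DS}; see also \cite{BH}.

\begin{Def}
A \emph{multisection} of a Lefschetz fibration $f:Y\to\cpo$ is a closed connected oriented surface $M\subset Y$, disjoint from the critical points, with the following property. The map $\phi=f|_M$ is an orientation preserving local diffeomorphism except at finitely many branch points, with distinct values $t_j$. Near each of these there are oriented coordinates in which $M=\{x=0\}$ and $f=t_j+z^2+x$. A multisection of a pencil is also required to miss the base points.
\end{Def}

\begin{Lem}\label{generic}
Consider a pencil of curves on a smooth projective surface, with transverse (possibly empty) base locus and reduced members. Let $M_1,\dots,M_k$ be distinct smooth irreducible curves which miss the base points and lie in no member. After a small smooth perturbation the pencil is Lefschetz, and each $M_j$ is a multisection, unbranched where it meets the others.
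\end{Lem}

\begin{proof}
The map $f$ and its restrictions to the $M_j$ have finitely many critical points. Near each, add a generic small linear function multiplied by a cutoff function. No critical points appear where the cutoff varies. Where it equals one, the map is still holomorphic. By Sard's theorem its critical points there are nondegenerate and off the $M_j$, and the restrictions have simple branch points away from the intersections. Adding small constants separates the branch values. At a branch point, choose a holomorphic function $z$ with $f=t_j+z^2$ along the curve, and put $x=f-t_j-z^2$.
\end{proof}

We need a normal form near a multisection $M$. After composing $f$ with a diffeomorphism of the base, the local models hold in the standard affine coordinate. About each branch point fix a disk $U=\{|z|<3\varrho\}$, and a cutoff $\chi(z)$ equal to $1$ for $|z|\le\varrho$ and to $0$ for $|z|\ge2\varrho$. For small $|x|$, the substitution $z\mapsto z\sqrt{1-(1-\chi(z))x/z^2}$ changes the model to $t_j+z^2+\chi(z)x$. Near $\partial U$ the normal disks now lie in fibers of $f$, and over the rest of $M$ the fibers are transverse to $M$. Hence $M$ has a tubular neighborhood $\{|x|<\delta\}$, with $x$ in the normal line bundle $N_M$, on which
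\begin{equation}\label{normal}
f(z,x)=\begin{cases}t_j+z^2+\chi(z)x&\text{over each }U,\\ \phi(z)&\text{elsewhere.}\end{cases}
\end{equation}
Take $\delta$ so small that $2z\,dz+v\,d\chi$ is invertible for $|z|\ge\varrho$ and $|v|\le2\delta$. Fix a function $\kappa:[0,\delta]\to[0,1]$ equal to $1$ on $[0,\delta/2]$ and to $0$ near $\delta$.

Our first operation is modeled on the horizontal fibration of a fiber sum of elliptic surfaces \cite{GS}.

\begin{Lem}\label{sum}
For $k=1,2$, let $M_k$ be a framed torus which is a multisection of degree $d$ of $f_k:Y_k\to\cpo$. For some orientation preserving identification $M_1\cong M_2$, the sum of $Y_1$ and $Y_2$ along these framed tori admits a Lefschetz fibration. Outside small neighborhoods of the tori it agrees with $f_1$, and with $f_2$ followed by a diffeomorphism of the base.
\end{Lem}

\begin{proof}
Connected simple branched covers of $S^2$ of the same degree and genus are equivalent \cite{Hurwitz}. After composing $f_2$ with a diffeomorphism, we may therefore identify $M_1$ with $M_2$ so that the maps $\phi$ and the coordinates $z$ agree. In (\ref{normal}), choose global normal coordinates $x_1,x_2$ homotopic to the given framings. The sum is formed by setting $x_1x_2=\epsilon$, for a small $\epsilon>0$. On the neck put
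\[v=\kappa(|x_2|)x_1+\kappa(|x_1|)x_2,\]
and define $f$ by (\ref{normal}) with $v$ in place of $x$. This agrees with $f_1$ and $f_2$ at the two ends.

Outside the disks $|z|<\varrho$, the derivative of $f$ in $z$ is invertible. Over these disks $f=t_j+z^2+v$. Where $|x_k|\ge\delta/2$, the function $v$ is $C^1$-close to $x_k$, and on the rest of the neck $v=x_1+\epsilon/x_1$. So the only new critical points are at $z=0$, $x_1=\pm\sqrt\epsilon$, and they are of Lefschetz type.
\end{proof}

The second operation adds a multisection to the fiber class. It imitates the deformation of a pencil with a fixed component, and is related to degree doubling \cite{Smith,AK}.

\begin{Lem}\label{pole}
Let $M$ be a multisection of degree $m$ of a pencil on $X$ with $b$ base points, and suppose $c=M^2+2m\ge0$. Then $X$ has a pencil with $b+c$ base points which agrees with the given one outside a small neighborhood of $M$.

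Suppose that $F$ is a multisection of degree $d$ meeting $M$ once, positively and transversely, at a point where neither is branched. After a small isotopy, $F$ is a multisection of the new pencil of degree $d+1$.
\end{Lem}

\begin{proof}
For $t\in\cpo$, let $\Theta_t:T_t\cpo\cup\{\infty\}\to\cpo$ be a M\"obius map taking $0$ to $t$ with derivative the identity. It is determined by the point $\Theta_t(\infty)\ne t$, a contractible choice. We may thus choose $\Theta_t$ smoothly in $t$, with $\Theta_t(v)=t+v$ for $t$ in a large disk of $\mathbb C$. We assume this disk contains the images of all the special regions below.

The bundle $N_M\otimes\phi^*T\cpo$ has degree $c$. Choose a section $\xi$ equal to $1$ over the disks $U$, with exactly $c$ zeros, near each of which $\xi=z$ and $\phi=t_*+z$ for a constant $t_*$. On the neighborhood (\ref{normal}), put
\[f_\epsilon(z,x)=\Theta_{f(z,x)}\big(\epsilon\,\kappa(|x|)\,\xi(z)/x\big).\]
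For small $\epsilon>0$ there are no critical points with $|x|\ge\delta/2$, since there $f_\epsilon$ is $C^1$-close to $f$. For $|x|\le\delta/2$ there are three cases.
\begin{itemize}
\item Away from the disks $U$ and the zeros of $\xi$, the map is M\"obius on each normal disk, so it is a submersion.
\item Near a zero of $\xi$, we have $f_\epsilon=t_*+z(x+\epsilon)/x$. This has a base point at $(0,0)$ and one Lefschetz critical point, at $(0,-\epsilon)$.
\item Over $U$, we have $f_\epsilon=t_j+z^2+\chi(z)x+\epsilon/x$. It is a submersion along its simple pole $x=0$, and wherever $|z|\ge\varrho$. Its only critical points are the Lefschetz points $(0,\pm\sqrt\epsilon)$.
\end{itemize}
This proves the first statement.

Near $F\cap M$, use $z=f-t_*$ as a coordinate, where $t_*$ is now the value at the intersection point. Then $F$ is the graph of a function of $z$ with a positive transverse zero. After a small isotopy and a decrease of $\delta$, it meets the neighborhood in $\{x=z\}$. Take $\xi=1$ there. On $F$ we then have $f_\epsilon=t_*+x+\epsilon\kappa(|x|)/x$. This adds one to the degree and creates two simple branch points, near which both $F$ and $f_\epsilon$ are holomorphic.
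\end{proof}

\section{The proof of Theorem \ref{holo}}\label{sec:holo}

\subsection{The manifolds $X'_{g,h}[i]$}
Put $m=2h+2$, and write $N=2g+2=pm+r$ with $0\le r<m$. Then $r$ is even and $0\le i\le2p-1$. In the braid group on $N$ strands, let
\[\gamma_k=\sigma_k\cdots\sigma_{k+m-2},\qquad \bg_k=\sigma_{k+m-2}\cdots\sigma_k,\qquad \gamma=\gamma_1,\qquad\bg=\bg_1.\]
For $1\le k\le N-m$, define the letters
\[d_k=\bg_k^{-1}\sigma_{k+m-1}\bg_k,\qquad e_k=\gamma_k\sigma_{k+m-1}\gamma_k^{-1}.\]
These are the half twists about the arcs from the $k$th point to the $(k+m)$th through the lower and upper half planes. Let $D=d_1\cdots d_{N-m}$ and $E=e_{N-m}\cdots e_1$. Let $T_0$ be the full twist on the first $m$ strands, regarded as a single letter.

Under the hyperelliptic cover, $\sigma_j$ lifts to the twist $t_{c_j}$ about the $j$th curve of the standard chain. The letter $T_0$ lifts to $t_xt_{x'}$, where $x$ and $x'$ bound a neighborhood of $c_1\cup\dots\cup c_{m-1}$. By \cite[Section 3]{F2}, the blow-up of the pencil on $X'_{g,h}[i]$ has as its factorization the lift of
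\begin{equation}\label{word}
D\,E\,T_0^{\,i+1}\,\gamma^{m(2p-1-i)}\,\gamma^r\,\bg^r.
\end{equation}
For $h=1$ this is the factorization of \cite[Theorem 4.6]{BHM}, with the indices of $d_k$ and $e_k$ shifted by three.

\subsection{A key lemma}
For $1\le a\le p$, call the strands $r+(a-1)m+1,\dots,r+am$ the $a$th \emph{block}, and let $T_a$ be the full twist on it. For $a<p$ and $k=r+(a-1)m$, put
\[\cD_a=d_{k+1}\cdots d_{k+m},\qquad \cE_a=e_{k+m}\cdots e_{k+1}.\]
Finally, let $V_k$ be the word $\sigma_{k+m-1}\cdots\sigma_k$, let $V=V_1\cdots V_r$, and let $\bar V$ be $V$ read backwards.

\begin{Lem}\label{key}
Up to Hurwitz moves in the braid group and cyclic permutation, $D\,E\,T_0^{2p}\gamma^r\bg^r$ is equivalent to
\begin{equation}\label{model}
V\,\cE_1\cdots\cE_{p-1}\,\cD_{p-1}\cdots\cD_1\,\bar V\;T_0^2\,T_2^2\,T_3^2\cdots T_p^2.
\end{equation}
\end{Lem}

\begin{proof}
We have $\sigma_jV_k=V_k\sigma_{j+1}$ for $k\le j\le k+m-2$. By (\ref{moves}), $\bg_kV_k\sim V_k\bg_{k+1}$ and $\bg_kd_k\sim V_k$. Induction gives
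\begin{equation}\label{DV}
\bg^{\,k}d_1\cdots d_k\sim V_1\cdots V_k.
\end{equation}

We claim that
\begin{equation}\label{DE}
T_a\,\cD_a\sim\cE_a\,T_a.
\end{equation}
By shifting indices, it suffices to treat $T_0\,d_1\cdots d_m$. Moving letters to the left gives $d_1\cdots d_m\sim d'_m\cdots d'_1$, where $d'_k$ is the conjugate of $d_k$ by $d_1\cdots d_{k-1}$. Since $T_0=\bg^m$, equation (\ref{DV}) shows that $T_0d'_kT_0^{-1}$ is the conjugate of $\sigma_{k+m-1}$ by
\[\bg^{\,m-k+1}V_1\cdots V_{k-1}\bg_k^{-1}=\bg^{\,m-k}V_1\cdots V_{k-1}.\]
Let $[u,v]$ denote the upper arc from the $u$th point to the $v$th. The braid $\sigma_{w-1}\cdots\sigma_j$ carries the $j$th point to position $w$ through the lower half plane. It therefore takes $[u,v]$ to $[u-1,v]$ whenever $j<u\le w<v$. So $V_1\cdots V_{k-1}$ takes $[k+m-1,k+m]$ to $[m,k+m]$, and $\bg^{\,m-k}$ takes this to $[k,k+m]$. Thus $T_0d'_kT_0^{-1}=e_k$, and (\ref{DE}) follows from (\ref{moves}).

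By (\ref{DV}) and (\ref{DE}), the products of $\cD_a$ and $\cE_a$ are $T_a^{-1}X_a$ and $X_aT_a^{-1}$, where $X_a$ is the braid that passes block $a$ across block $a+1$. Conjugation by $X_a$ exchanges $T_a$ and $T_{a+1}$. Hence (\ref{moves}) gives
\[T_a\cD_a\sim\cD_aT_{a+1},\qquad \cE_aT_a\sim T_{a+1}\cE_a,\]
and in the same way $T_0V\sim VT_1$. Therefore
\begin{align*}
T_0^{p-1}\bg^rD&\sim V\,T_1^{p-1}\,\cD_1\cdots\cD_{p-1}
\sim V\,(T_1\cD_1)\cdots(T_{p-1}\cD_{p-1})\\
&\sim V\,(T_2\cE_1)\cdots(T_p\cE_{p-1})
\sim T_2\cdots T_p\,V\,\cE_1\cdots\cE_{p-1}.
\end{align*}
The last step only commutes letters with disjoint supports.

The anti-automorphism fixing each $\sigma_j$ exchanges $d_k$ and $e_k$, and preserves Hurwitz equivalence. Applying it gives
\[E\,\gamma^rT_0^{p-1}\sim\cD_{p-1}\cdots\cD_1\,\bar V\,T_p\cdots T_2.\]
Now concatenate the two equivalences, append $T_0^2$, and permute cyclically. Since $T_0$ commutes with the letters of $\gamma$, the lemma follows.
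\end{proof}

\subsection{The branch curve}
For small $\epsilon>0$, let
\[\rho(y)=y-\sum_{a=1}^{p-1}\frac{\epsilon^2}{y-a}.\]
This function has degree $p$ and preserves the upper half plane. It increases from $-\infty$ to $\infty$ on each of the intervals $I_1,\dots,I_p$ into which its poles divide $\mathbb R$. For $0<\eta\ll\epsilon$, let $B_0\subset\cpo\times\cpo$ be the union of the $m$ graphs
\[\Gamma_k=\{\rho(y)=t+k\eta\},\qquad 1\le k\le m,\]
and the $r$ lines $y=-1,\dots,-r$.

\begin{Lem}\label{curve}
If each node is recorded by the two half twists of its smoothing, the braid monodromy of $B_0$ is equivalent to (\ref{model}).
\end{Lem}

\begin{proof}
Take $t_0=-r-1$. Over real $t$ all the points of $B_0$ are real, and each $I_a$ contains one point of each $\Gamma_k$, in the order $k=1,\dots,m$. There are three kinds of critical values.

\emph{Tangencies.} Putting $y=a+\epsilon w$ gives $\rho=a+\epsilon(w-1/w)+O(\epsilon^2)$. So $\rho$ has simple critical values $\zeta_a\approx a+2\epsilon\sqrt{-1}$ and $\bar\zeta_a$, for $1\le a<p$, and no others. Consider the vertical segment from $\operatorname{Re}\zeta_a$ to $\zeta_a$. Its preimage has a component $\alpha_a$ through the critical point, which is an arc in the upper half plane from $I_a$ to $I_{a+1}$.

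The graph $\Gamma_k$ has a tangency over $\zeta_a-k\eta$. We approach this value along the real axis and then vertically. Along the vertical part, two points of $\Gamma_k$ move toward each other along $\alpha_a$. No other point of $B_0$ meets $\alpha_a$, since the points of the other graphs have a different value of $\operatorname{Re}\rho$. So the vanishing arc is the upper arc joining the $k$th points of blocks $a$ and $a+1$. Conjugate values give the lower arcs.

In clockwise order, we meet the upper values from left to right and then the lower values from right to left. Read in a real fiber to the right of all the nodes, they give the word $\cE_1\cdots\cE_{p-1}\cD_{p-1}\cdots\cD_1$.

\emph{Nodes.} As $t$ increases from $t_0$ to $0$, the $m$ points in $I_1$ cross the $r$ lines, and the sequence of crossings is $V$. Suppose a node exchanges positions $j$ and $j+1$, and let $U$ be the word of the critical values to its right. If their arcs pass below the node, we obtain $\sigma_j\sigma_j(\sigma_j^{-1}U\sigma_j)\sim\sigma_jU\sigma_j$. The nodes therefore enclose the preceding word between $V$ and $\bar V$.

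\emph{The value $\infty$.} We reach it along the negative real axis, and this arc comes last. The $m$ points in $I_a$ converge to the left end of $I_a$, a pole of $\rho$. In the coordinates $u=1/t$ and $1/\rho$, the graph $\Gamma_k$ is $1/\rho=u-k\eta u^2+\cdots$. The branches have pairwise intersection multiplicity two, so this fiber contributes $T_0^2T_2^2\cdots T_p^2$.
\end{proof}

\subsection{Representing the pencil as a branched covering}
Let $\Psi$ and $\Phi$ be the classes of the curves $t=\mathrm{const}$ and $y=\mathrm{const}$. The graphs $\Gamma_k$ belong to a pencil in the very ample system $|\Psi+p\Phi|$. Deform this pencil slightly so that it has $2p$ distinct base points, with distinct $t$-coordinates. Their $y$-coordinates are also distinct, since they lie on a graph. Each singular point of $B_0$ over $\infty$ splits into two ordinary $m$-fold points. By Lemmas~\ref{key} and~\ref{curve}, for suitable arcs the new curve has monodromy $D\,E\,T_0^{2p}\gamma^r\bg^r$, with one letter $T_0$ for each base point.

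Blow up $i+1$ of the base points to get a surface $Z$, with exceptional curves $G_j$. The graphs become smooth rational curves in the class
\[\Gamma=\Psi+p\Phi-\sum G_j,\qquad \Gamma^2=2p-i-1\ge0,\]
so $|\Gamma|$ is base point free. Move the $m$ graphs independently in $|\Gamma|$, which turns the remaining multiple points into nodes in distinct fibers. Then pass to a general nearby member $B$ of the base point free system $|m\Gamma+r\Phi|$. It is smooth. By (iii) of Section~\ref{sec:braid}, each of the $2p-i-1$ remaining letters $T_0$ is replaced by $\gamma^m$. Thus the monodromy of $B$ is (\ref{word}).

Since $m$ and $r$ are even, there is a double cover $\pi:Y\to Z$ branched over $B$. The map $t\circ\pi$ is a holomorphic Lefschetz fibration of genus $g$. Each tangency gives a fiber with one nonseparating node. Each of the $i+1$ reducible fibers of $Z$ gives a fiber with two nodes, with vanishing cycles $x$ and $x'$ and components of genera $h$ and $g-h-1$. The factorization is the lift of (\ref{word}). If $g\ge h+2$, Lemma~\ref{sections} now shows that the pencil on $X'_{g,h}[i]$ is holomorphic.

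If $g=h+1$, then $p=1$, $r=2$, and both $x$ and $x'$ are isotopic to $c_{2g+1}$. Contract the curves $\Psi-G_j$, each of which meets $B$ twice. The image of $B$ is nodal, and its class pulls back to the even, base point free class $(m+2)\Gamma+2i\Psi$. Smoothing the nodes gives a double cover with the same factorization and with at most one node in each fiber. Lemma~\ref{sections} applies to this cover.

Finally let $h=1$ and $n=g-i\ge2$. The curves $\Phi-G_j$ have square $-1$ and miss $B$. They lift to $2(i+1)$ disjoint sections $S_k$ of square $-1$. The map $y\circ\pi$ is an elliptic fibration without multiple fibers, with fiber class $F=\pi^*\Phi$, and
\[K_Y=\pi^*\Big((g-1)\Phi-\sum G_j\Big)=(n-2)F+\sum S_k.\]
Contracting the $S_k$ gives an elliptic surface $X'$ with nef canonical class $(n-2)F$, so $\chi(\cO_{X'})=n$. It follows that the $S_k$ are the only $(-1)$-curves on $Y$. They are therefore the sections produced by Lemma~\ref{sections}. Since $F\cdot\pi^*\Psi=2$, the pencil consists of bisections. This proves Theorem~\ref{holo}. \qed

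\begin{proof}[Proof of Corollary~\ref{kahler}]
Let $H$ be the fiber class on $X'$. Separating the critical values makes all fibers irreducible. The resulting pencil is holomorphic for an almost complex structure $J$ arbitrarily close to the complex structure. By \cite[Theorem 2.11]{Gompf}, the form $\omega$ can be chosen to tame $J$, and any given K\"ahler form tames $J$ as well. The segment between the two forms is symplectic, which gives the deformation equivalence.

If $i\ge1$, every fiber component in $Y$ meets some $S_k$. Then $H$ is ample by Nakai's criterion. We take the K\"ahler form in the class $H$ and apply Moser's theorem.

If $i=0$, then $n\ge3$ and $H^2=H\cdot F=2$. Suppose $\omega$ is K\"ahler for some complex structure. Then $H$ is ample, and $K=(n-2)F$ is nef because the surface is minimal with $p_g>0$. Riemann-Roch gives $\chi(H-F)=1$. Also $h^2(H-F)=0$, since $(K-H+F)\cdot F<0$. So $H-F$ is effective and nonzero, whereas $H\cdot(H-F)=0$. This contradicts ampleness.
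\end{proof}

\section{The proof of Theorem \ref{geo}}\label{sec:geo}

\subsection{The necessary condition}\label{nec}
Suppose that $X=E(n)$ has a genus $g$ pencil with $b$ base points, where $(g,b)\ne(1,0)$. Let $f:Y\to\cpo$ be its blow-up, with fiber class $\Sigma$ and exceptional sections $S_1,\dots,S_b$. Then $\Sigma\ne0$ in real homology.

We may assume that each fiber has at most one node, and that the local models use the standard complex structure of the base. Choose an almost complex structure $J_X$ on $X$ which is standard in these models and makes the pencil holomorphic. Its lift $J$ to $Y$ is tamed by a symplectic form $\omega$ \cite{GS,Gompf2}.

Let $F$ be the class of an elliptic fiber. The Seiberg-Witten invariant of $E(n)$ is $(e^F-e^{-F})^{n-2}$ \cite{FS}. By the blow-up formula, the basic classes of $Y$ are $kF+\sum\pm S_j$, with $|k|\le n-2$ and $k\equiv n \pmod 2$. We use two theorems of Taubes \cite{T1,T2}.
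\begin{itemize}
\item The canonical class $K$ is basic, and every basic class $\lambda\ne\pm K$ satisfies $|\lambda\cdot\omega|<K\cdot\omega$.
\item The Gromov invariant satisfies $\Gr(A)=SW(2A-K)$, where the overall sign is fixed by $\Gr(0)=1$. It may be computed with a generic tame almost complex structure \cite{McD2}.
\end{itemize}
After changing the sign of $F$ if necessary, these give
\[K=(n-2)F+\sum S_j,\qquad \Gr(F)=-(n-2).\]
The adjunction formula now reads
\begin{equation}\label{adj}
2g-2=b+(n-2)d,\qquad d=F\cdot\Sigma.
\end{equation}
This settles $n=2$, so let $n\ge3$.

Since $\Gr(F)\ne0$, the class $F$ is represented by an effective $J$-holomorphic cycle. Hence $d\ge0$. If $d=0$, the cycle is supported in fibers and has square zero, so it is a positive multiple of $\Sigma$. Then $F\cdot S_j=0$ forces $b=0$, and (\ref{adj}) gives $g=1$, which we have excluded. It remains to rule out $d=1$.

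Suppose $d=1$, so that $g\ge2$. We first observe that every embedded $J$-holomorphic sphere $S$ with $S^2\ge-1$ is one of the $S_j$. Since $b^+>1$, we must have $S^2=-1$ \cite{McD1}. Reflection in $S$ is realized by a diffeomorphism, so $K-2S$ is basic. This forces $[S]=kF+[S_j]$ for some $k$ and $j$. Then $S\cdot S_j=-1$, so $S=S_j$.

In particular, no component of a reducible fiber is a sphere. A component of genus $h$ has square $-1$ and pairs with $K$ to give $2h-1$. So $K$ is positive on every irreducible curve in a fiber, and equals $1$ only on torus components.

An effective cycle in the class $F$ has the form $S+W$, where $S$ is a section and $W$ is supported in fibers. From $K\cdot F=0$ and adjunction, $S^2=K\cdot W-2$. Since $F^2=0$, we have $W\ne0$, and so $S^2\ge-1$. Therefore $S=S_j$ for some $j$, and $W$ is a single torus component of a reducible fiber. It meets $S_j$ once and misses the other $S_k$.

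Taking total transforms, we conclude that $X$ contains finitely many effective $J_X$-holomorphic cycles in the class $F$. Each is an embedded torus $T$ lying in a member of the pencil and passing through exactly one base point $P$ and one node $P'$.

Say $T\subset f^{-1}(0)$. Then $df$ trivializes the normal bundle of $T$ away from $P$ and $P'$, and has a simple pole at $P$ and a simple zero at $P'$. Since $f$ is holomorphic, $df$ carries the normal Cauchy-Riemann operator to $\bar\partial$. That operator is therefore the complex linear $\bar\partial$-operator of $\cO_T(P-P')$. This line bundle has degree zero and is nontrivial, so the operator is invertible. Thus $T$ is regular and counts with sign $+1$.

To carry out the count on $Y$, let $\psi$ be a diffeomorphism of $X$ close to the identity which is a translation near each base point, and which moves the base points off the tori $T$. Then $\psi^*J_X$ lifts to a structure $J'$ on $Y$ that is still tamed by $\omega$. The effective $J'$-holomorphic cycles in the class $F$ are exactly the tori $\psi^{-1}(T)$. By compactness and the implicit function theorem, the same count holds for a generic structure near $J'$. So $\Gr(F)\ge0$, contradicting $\Gr(F)=-(n-2)$. This proves that $d\ge2$.

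\subsection{The proof of existence for even $n$}
Call $(n,d,b)$ \emph{realized} if $E(n)$ has a pencil with $b$ base points for which a torus isotopic to a regular elliptic fiber is a multisection of degree $d$. For $n\ge2$ the genus is then given by (\ref{adj}). The elliptic fibration accounts for $(g,b)=(1,0)$, so it suffices to realize every triple with
\[n\ge2,\qquad d\ge2,\qquad b\ge0,\qquad b\equiv nd\pmod2.\]

We use Moishezon's classification \cite{Moi,GS}. A relatively minimal elliptic surface over $\cpo$ with $\chi(\cO)=n>0$ and no multiple fibers is diffeomorphic to $E(n)$, by a map matching regular fibers. Moreover, every fiber sum of $E(n_1)$ and $E(n_2)$ is $E(n_1+n_2)$.

\begin{Lem}\label{add}
If $(n_1,d,b_1)$ and $(n_2,d,b_2)$ are realized, then so is $(n_1+n_2,d,b_1+b_2)$.
\end{Lem}

\begin{proof}
Push the first torus slightly off itself along the framing given by the elliptic fibration, taking the push-off to be $\{x=\mathrm{const}\}$ near the branch points. The push-off is again a multisection. Apply Lemma~\ref{sum} to the two blown-up pencils, using neighborhoods which miss the push-off and the exceptional sections. The sum is a fiber sum, and the push-off is isotopic to a fiber in it.
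\end{proof}

\begin{Lem}\label{K3}
The triple $(2,d,b)$ is realized for all $d\ge2$ and all even $b\ge0$.
\end{Lem}

\begin{proof}
We use standard facts about K3 surfaces \cite[Chapters 2, 8, 14]{Huy}. Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface. Take the lattice with basis $F,H$, where $F^2=0$, $F\cdot H=d$ and $H^2=b$. After applying reflections and a sign, we may assume that $F$ is nef, so that it defines an elliptic fibration.

A $(-2)$-curve $R=xH+yF$ has $x\ge0$ and $x(xb/2+yd)=-1$. Hence $x=1$, $b>0$ and $H\cdot R=b/2-1\ge0$. So $H$ is nef. If $b=0$, it defines a second elliptic fibration, whose fibers are reduced and irreducible.

Let $b>0$. By Saint-Donat's theorem, $|H|$ is base point free unless there are curves $E_0$ and $R$ with $E_0^2=0$ and $E_0\cdot R=1$. Such curves would force $d=1$. A general pencil in $|H|$ therefore has transverse base locus. A multiple component of a member misses the base points, so it is a $(-2)$-curve $R$ orthogonal to $H$. But $(H-2R)\cdot F=-d<0$, so there is no such component.

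In both cases Lemma~\ref{generic} applies, with $M_1$ a general elliptic fiber.
\end{proof}

Adding copies of $(2,d,0)$ to $(2,d,b)$ now settles every even $n$.

\subsection{The proof of existence for odd $n$}
By adding copies of $(2,d,0)$, we reduce to $n=3$, where $b\equiv d\pmod 2$.

First suppose $b\ge d-2$. One of the Hirzebruch surfaces $\mathbb F_0$, $\mathbb F_1$ has a base point free system of sections of square $d-2$. Take a general pencil of them, and blow up the base points of a general anticanonical pencil. This gives $E(1)$, with a pencil of reduced curves of degree $d$ on the elliptic fibers. By Lemma~\ref{generic}, $(1,d,d-2)$ is realized. Adding $(2,d,b-d+2)$ realizes $(3,d,b)$.

Now suppose $b\le d-4$. Write
\[d=2k+\varepsilon,\qquad b=2\beta+2\nu+\varepsilon,\qquad m=1+\nu+\varepsilon,\]
where $\varepsilon,\nu\in\{0,1\}$ and $\beta\ge0$ is even. Note that $2k-\beta-2-\nu\ge0$. We will construct $E(3)$ as a double cover carrying a pencil with $2\beta$ base points, and then apply Lemma~\ref{pole} to a sphere of degree $m$.

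\subsubsection{A rational surface}
Let $R$ be the blow-up of $\mathbb{CP}^2$ at nine points of a smooth cubic, of which the first three are collinear and which are otherwise very general. Let $Q\in|-K_R|$ and $s$ be the proper transforms of the cubic and the line. The kernel of $\operatorname{Pic}R\to\operatorname{Pic}Q$ is $\mathbb Zs$. Hence $Q$ and $s$ are the only irreducible curves orthogonal to $Q$, and the only curves of negative square are $s$ and the $(-1)$-curves.

A class $P$ with $P^2\ge0$ and $P\cdot Q>0$ is effective by Riemann-Roch. It is therefore nef if it is nonnegative on the curves of negative square. We also use Harbourne's theorem that on a rational surface with an effective anticanonical divisor, a nef class $P$ with $-K\cdot P\ge2$ is base point free \cite[Theorem III.1]{Har}.

Let $e$ be the ninth exceptional class. The orthogonal complement of $e$ and $Q$ is the lattice $E_8$ with its form negated. We give it the standard coordinates, with positive definite product $\langle\ ,\ \rangle$, chosen so that $s=-\alpha$ for $\alpha=(1,1,0,\dots,0)$. Every $(-1)$-curve has class $G_u=e+\frac12|u|^2Q+u$ for some $u\in E_8$. For $P=2e+aQ+z$ with $z\in E_8$, we have
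\begin{equation}\label{lattice}
P^2=4a-4-|z|^2,\qquad P\cdot s=\langle z,\alpha\rangle,\qquad 4P\cdot G_u=P^2-4+|z-2u|^2.
\end{equation}
If $P^2\ge0$ and $z\notin2E_8$, the integer $P\cdot G_u$ exceeds $-1$. If also $\langle z,\alpha\rangle\ge0$, then $P$ is nef, and hence base point free.

By the four squares theorem, write $2k-\beta-2-\nu=w_4^2+w_5^2+w_6^2+w_7^2$. Order the terms so that $w_4\equiv w_7\pmod2$. Put
\[w=(1,\nu,1,w_4,w_5,w_6,w_7,0),\qquad v=(\varepsilon,0,\theta,1,1,1-\varepsilon,0,1-\theta),\]
choosing $\theta\in\{0,1\}$ so that $\langle v,w\rangle\equiv k\pmod2$. Then $|w|^2=2k-\beta$ and $|v|^2=4$, so both vectors lie in $E_8$. Neither $v$ nor $v+w$ lies in $2E_8$, since the fourth and seventh coordinates of each have different parity. Moreover $\beta+|v+w|^2\equiv0\pmod 4$. The classes
\[C=2e+2Q+v,\qquad A=2e+\big(1+\tfrac14(\beta+|v+w|^2)\big)Q+v+w\]
are therefore integral and base point free, and
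\[C^2=0,\qquad A^2=\beta,\qquad A\cdot C=k,\qquad C\cdot s=\varepsilon,\qquad A\cdot s=m.\]
Since $K_R\cdot C=-2$, the system $|C|$ is a ruling of $R$.

\subsubsection{The double cover}
The class $L=Q+C$ is nef, and hence base point free. We claim that the same holds for $2L-s$. It has positive square and is positive on $Q$ and $s$. Put $y=v-2u$. Then $|y|\ge2$ by (\ref{lattice}), because $C$ is nef, and so
\[2(2L-s)\cdot G_u=|y|^2+\langle y,\alpha\rangle-\varepsilon\ge|y|\,(|y|-\sqrt2)-1>0.\]
This proves the claim.

Let $\lambda$ be a general section of $L$. Let $B$ be a general member of the subsystem of $|2L|$ spanned by $\lambda^2$ and $s+|2L-s|$. The base locus of this subsystem is $s\cap\{\lambda=0\}$, where a general member is smooth. So $B$ is smooth by Bertini's theorem, and it is irreducible because $L$ is nef and big.

Let $\pi:X\to R$ be the double cover branched over $B$. Since $B\cdot C=4$, the class $F=\pi^*C$ defines an elliptic fibration. It has no multiple fibers, because every fiber of $|C|$ has a reduced component not contained in $B$. Also $K_X=\pi^*(K_R+L)=F$. Thus $X$ is relatively minimal with $\chi(\cO_X)=3$, so it is $E(3)$.

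The equation of $B$ restricts to a square on $s$, so $\pi^{-1}(s)$ splits into two spheres. Let $\sigma$ be one of them. Then
\[\sigma\cdot F=\varepsilon,\qquad \sigma^2=-2-\varepsilon,\qquad \sigma\cdot\pi^*A=m.\]

\subsubsection{The pencil}
A general pencil in $|A|$ has transverse base locus, disjoint from $B\cup s$. We check that its members are reduced. A multiple component $Z$ misses the base points, so $A\cdot Z=0$. Hence $Z$ is neither $Q$ nor $s$, and $Z\cdot Q\ge1$. Since $A\cdot Q=2$, the member has the form $2Z+aQ+a's$, with $Z\cdot Q=1$.

If $\beta=0$, then $a=a'=0$, because $A$ is positive on $Q$ and $s$. This gives $Z^2=0$ and $K_R\cdot Z=-1$, contradicting adjunction. If $\beta>0$, there are only finitely many curves orthogonal to $A$, and hence finitely many such members. Since $\dim|A|\ge2$, a general pencil avoids them.

The curve $B$ lies in no member, since it misses the base points and $A\cdot B>0$. The pulled back pencil on $X$ therefore has reduced members and $2\beta$ transverse base points. By Lemma~\ref{generic}, we may perturb it to a Lefschetz pencil for which $\sigma$ and a general elliptic fiber $F$ are multisections, of degrees $m$ and $2k$. They meet transversely in $\varepsilon$ points.

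Apply Lemma~\ref{pole} to $\sigma$, for which $\sigma^2+2m=2\nu+\varepsilon$. The new pencil has $2\beta+2\nu+\varepsilon=b$ base points, and $F$ is a multisection of degree $2k+\varepsilon=d$. Thus $(3,d,b)$ is realized, and Theorem~\ref{geo} is proved. \qed

\end{document}
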